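\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist{itemsep=2pt,topsep=4pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\TEQ}{\operatorname{TEQ}}

\title{Three Dominators per Minimal Retentive Set:\\
The Exact Local Form of Schwartz's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The tournament equilibrium set (TEQ) is the union of the minimal retentive
sets of a tournament. Schwartz conjectured that there is always exactly one
such set. This is false in general. Dickey and Terzoglou proved it for
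tournaments in which some alternative has at most four dominators, and asked
about five. We answer the question for every bound. If some alternative has at
most $k$ dominators, then there are at most $\max\{1,\lfloor k/3\rfloor\}$
minimal retentive sets, and this number is attained for every $k$. In
particular, five dominators force uniqueness and six do not.

The proof rests on a sharp bound of independent interest: if every member of a
minimal retentive set loses to one of two fixed outsiders, then the set has at
least twelve members. We use it to prove Schwartz's conjecture for all
tournaments with at most $17$ alternatives, where the previous bound was $14$.
The smallest counterexample therefore has between $18$ and $24$ alternatives.
We do not determine its exact order. No proof relies on computation.
\end{abstract}

\section{Introduction}

When an odd number of voters rank a set of alternatives, the majority decides
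every pair, and the outcome is a \emph{tournament}. The majority may be cyclic,
so there need not be an alternative that beats all the others. A
\emph{tournament solution} says which alternatives should win
nonetheless~\cite{Laslier,BBH}.

\paragraph{The tournament equilibrium set.}
Schwartz~\cite{Schwartz} proposed a solution that refers to itself. The
\emph{dominators} of an alternative are those that beat it. A nonempty set is
\emph{retentive} if, for each of its members, it contains the winners among the
dominators of that member. The winners of the whole tournament are the members
of the minimal retentive sets. They form the \emph{tournament equilibrium set},
or TEQ.

Schwartz conjectured that a tournament never has two minimal retentive sets.
Much depended on this, since the conjecture is equivalent to monotonicity of
TEQ and to several other axioms~\cite{LLL,BBH}. It was disproved by a
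nonconstructive argument~\cite{Eight}, and then by a tournament on $24$
vertices~\cite{BS}. What remains is to understand when the conjecture holds and
how far it can fail.

\paragraph{The local question.}
While proving that TEQ membership is PSPACE-complete, Dickey and
Terzoglou~\cite{DT} found that a single vertex can settle the matter. If some
vertex has at most four dominators, the minimal retentive set is unique,
however the rest of the tournament is oriented. They left the case of five
dominators open. We determine the effect of any number of dominators.

\begin{theorem}[Main theorem]\label{thm:main}
Let $k\ge0$. Among tournaments that have a vertex with at most $k$ dominators,
the largest possible number of minimal TEQ-retentive sets is exactly
$\max\{1,\lfloor k/3\rfloor\}$.
\end{theorem}

So the answer for five dominators is yes, and five is the last value for which
it is. The extremal tournaments are explicit. The one for $k=6$ has $43$
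vertices.

\subsection{How small can a counterexample be?}

In our extremal tournaments the vertex with few dominators is not a winner.
Winners need more dominators.

\begin{theorem}[Dominators of a winner]\label{thm:inside}
If $R_1$ and $R_2$ are distinct minimal retentive sets of a tournament, then
every vertex of $R_1\cup R_2$ has at least seven dominators in $R_1\cup R_2$.
\end{theorem}

This separates the local condition from its hereditary version. One vertex with
six dominators does not give uniqueness, but such a vertex in every
subtournament does (Corollary~\ref{cor:hereditary}). Averaging in
Theorem~\ref{thm:inside} also recovers Yang's result~\cite{Yang} that a
counterexample has at least $15$ vertices. A closer analysis gives more.

\begin{theorem}[Order of a counterexample]\label{thm:order}
Two distinct minimal retentive sets of a tournament have at least $18$ vertices
between them. In particular, Schwartz's conjecture holds for all tournaments
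with at most $17$ vertices.
\end{theorem}

Theorem~\ref{thm:main} is exact, but Theorem~\ref{thm:order} falls short of
identifying the smallest counterexample. The orders $18$ to $23$ remain open.

\subsection{Proof ideas}

\paragraph{Barriers.}
Let $R$ be a minimal retentive set and $v$ a vertex outside it. We call the set
of members of $R$ that beat $v$ a \emph{barrier}. Passing to the dominators of
any other member of $R$ produces a new barrier, and minimality of $R$ forces it
to be strictly smaller. We can therefore argue by descent on the size of
barriers, regardless of the size of the tournament.

\paragraph{Splitting is expensive.}
Descent shows that a barrier whose members all lose to one vertex has at least
five elements. If it has exactly five, then $R$ has at least fifteen. Hence a
set $R$ that is \emph{split}, meaning that each member loses to one of two
outsiders, has at least twelve elements. On the other hand, a barrier of size
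two or three contains two vertices that split every other minimal retentive
set. Playing these facts against each other gives the upper bounds.

\paragraph{Hiding a split set behind one vertex.}
For the construction we need a split set with a barrier of size three. We put
the split set of Brandt and Seedig~\cite{BS} among the dominators of one
barrier vertex, where the outsider $v$ does not appear. Six helper vertices
ensure that every other query is answered by a single vertex or a triangle.

\subsection{Related work}

\paragraph{Uniqueness.}
Brandt et al.~\cite{BFHM} checked Schwartz's conjecture up to order $12$ by
enumeration, and Yang~\cite{Yang} reached order $14$. Mnich, Shrestha, and
Yang~\cite{MSY} proved it for several infinite classes. Captain edges were
brought into the subject by Yang. Studying the dominators of a fixed outsider
within a retentive set is the approach of Dickey and
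Terzoglou~\cite[Section~5]{DT}. We reprove the few lemmas we need from these
papers and indicate their origin.

\paragraph{Counterexamples.}
Our construction uses two ingredients of the counterexample of Brandt and
Seedig~\cite{BS}: its twelve-vertex building block, and the cyclic pattern that
joins two copies of it. In that pattern, each copy faces two kinds of outsiders
with opposite comparisons against it. Brandt, Brill, Seedig, and
Suksompong~\cite{BBSS} study this situation through local reversal symmetry.
Corollary~\ref{cor:twelve} shows that the building block is as small as
possible.

\section{Preliminaries}

\paragraph{Tournaments.}
Tournaments are finite, and $x\succ y$ means that $x$ beats $y$. For sets,
$A\succ B$ means that every vertex of $A$ beats every vertex of $B$. We
identify a set of vertices with the subtournament it induces. In a tournament
$X$, we write $D_X(y)$ or $D(y)$ for the set of dominators of $y$. A
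\emph{Condorcet winner} is a vertex without dominators.

\begin{definition}[TEQ]
Put $\TEQ(\varnothing)=\varnothing$. A nonempty set $R\subseteq X$ is
\emph{retentive} in $X$ if $\TEQ(D_X(y))\subseteq R$ for all $y\in R$. An
inclusion-minimal retentive set is called a \emph{core} of $X$ for short, and
$\TEQ(X)$ is the union of the cores of $X$.
\end{definition}

We call $D(y)$ the \emph{query} at $y$. If $R$ is retentive and $y\in R$, then
every core of the query at $y$ lies in $R$. Unions and nonempty intersections
of retentive sets are retentive. So distinct cores are disjoint, and a core
that meets a retentive set is contained in it. The next facts are known;
see~\cite[Lemma~5.2]{DT}.

\begin{lemma}[Basic facts]\label{lem:basic}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every vertex outside a retentive set loses to one of its members.
\item A core with at most two vertices consists of a Condorcet winner. If there
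is a Condorcet winner, it forms the only core.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $u$ beats all of a retentive set $R$, and take $y\in R$. In
the smaller tournament $D(y)$, the vertex $u$ beats all of the retentive set
$\TEQ(D(y))$. Induction gives a contradiction.

(b) Some vertex $y$ of such a core has no dominator in the core. Then
$\TEQ(D(y))$ is empty, so $y$ is a Condorcet winner. A Condorcet winner is
retentive on its own and lies in every retentive set by (a).
\end{proof}

\paragraph{Captain edges.}
A set of vertices is \emph{beaten} in $X$ if some vertex of $X$ beats all its
members. An edge $x\succ y$ is a \emph{captain edge} of $X$ if $\{x,y\}$ is not
beaten in $X$. Equivalently, $x$ is the Condorcet winner of $D(y)$, so that
$\TEQ(D(y))=\{x\}$. Applying this to the three edges of a directed triangle
gives the following criterion~\cite[Lemma~7]{Yang}.

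\begin{lemma}[Triangle criterion]\label{lem:triangle}
If no vertex of $X$ beats two vertices of a given directed triangle, then that
triangle is a core of $X$.
\end{lemma}

\section{The tournament construction}\label{sec:construction}

This section describes, for each $m\ge1$, a tournament $T_m$ with $m$ disjoint
retentive sets and a vertex with $3m$ dominators. Its correctness is proved in
Section~\ref{sec:correct}, because the proof uses the upper bound of
Section~\ref{sec:local}.

\subsection{Main construction}

\paragraph{Step 1: the block.}
Let $W$ be the tournament of Brandt and Seedig on $\{1,\dots,12\}$ listed in
Appendix~\ref{app}. Its \emph{halves} are $P=\{1,\dots,6\}$ and
$Q=\{7,\dots,12\}$. The table there shows that, for every $w\in W$:
\begin{enumerate}[label=(W\arabic*),leftmargin=3em]
\item $w$ has at most six dominators, and exactly three of them lie in the half
opposite to $w$;
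\item $D_W(w)$ contains a directed triangle $\Delta(w)$ with two vertices in
the half opposite to $w$, and no vertex of $D_W(w)$ beats two vertices of
$\Delta(w)$.
\end{enumerate}

\paragraph{Step 2: the gadget.}
We add nine vertices to $W$.

\begin{definition}[The gadget]\label{def:gadget}
The tournament $G$ consists of $W$, three vertices $a,b,c$, and two sets
$E=\{e_1,e_2,e_3\}$ and $F=\{f_1,f_2,f_3\}$. The new edges are as follows.
\begin{itemize}
\item Each of the triples $(a,b,c)$, $(e_1,e_2,e_3)$, and $(f_1,f_2,f_3)$ is
transitive, with earlier vertices beating later ones.
\item $P\cup E\succ a\succ Q\cup F$, \quad $W\cup F\succ b\succ E$, \quad and
\quad $c\succ W\cup E\cup F$.
\item $Q\succ\{e_1,e_2\}\succ P$ and $e_3\succ W$.
\item $P\succ\{f_1,f_2\}\succ Q$ and
$Q\cup\{1\}\succ f_3\succ P\setminus\{1\}$.
\item $f_1\succ e_1$, $f_2\succ e_2$, and $f_3\succ E$. The other four edges
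between $E$ and $F$ point from $E$ to $F$.
\end{itemize}
The vertices of $P\cup\{a,b,e_3,f_1,f_2\}$ are \emph{red}, and those of
$Q\cup\{c,e_1,e_2,f_3\}$ are \emph{blue}.
\end{definition}

\paragraph{Step 3: joining the copies.}
The edges between copies depend only on the colors.

\begin{construction}[The tournament $T_m$]\label{con}
Take disjoint copies $G_1,\dots,G_m$ of $G$. For $i<j$, orient the edges
between their color classes by
\[
\mathrm{red}_i\succ\mathrm{red}_j\succ\mathrm{blue}_i\succ\mathrm{blue}_j
\succ\mathrm{red}_i .
\]
Add a vertex $v$ that loses to the vertices $a,b,c$ of every copy and beats all
other vertices.
\end{construction}

Thus $T_m$ has $21m+1$ vertices, and $v$ has $3m$ dominators.

\subsection{How the gadget excludes outsiders}

A copy of $G$ faces three kinds of outsiders: those that beat its red vertices,
those that beat its blue vertices, and $v$. A triangle that has two vertices in
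$\{a,b,c\}$ excludes $v$ from the answer to a query. If it also has two
vertices of the color opposite to the queried vertex, it excludes the other
outsiders. Most queries are answered by such a triangle. It consists of $c$,
one of $a$ and $b$, and a helper of the right color. The query at $b$ does not
contain $v$, and there $W$ handles both remaining kinds of outsiders.

\section{Local uniqueness}\label{sec:local}

\subsection{Tools}

\begin{definition}[Barrier]
Let $R$ be a core of $X$ and let $v\in X\setminus R$. The \emph{barrier} of $R$
against $v$ is $A=R\cap D(v)$. For $y\in R\setminus A$, the \emph{trace} of $y$
is $A_y=A\cap D(y)$.
\end{definition}

Barriers are nonempty by Lemma~\ref{lem:basic}(a). If $y\in R\setminus A$, then
$v\in D(y)$, and every core $C$ of $D(y)$ lies in $R$. Hence
\begin{equation}\label{eq:descent}
\text{in $D(y)$, the barrier of $C$ against $v$ is } C\cap A\subseteq A_y .
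\end{equation}
In particular, traces are nonempty, as observed in~\cite[Lemma~5.4]{DT}. They
are also proper subsets of $A$.

\begin{lemma}[Strict descent]\label{lem:descent}
If $A$ is a barrier of a core $R$, then $\varnothing\ne A_y\ne A$ for every
$y\in R\setminus A$. In particular, a barrier of size one consists of a
Condorcet winner.
\end{lemma}

\begin{proof}
We prove $A_y\ne A$ by induction on the order of the tournament. Let $R'$
consist of $A$ and all vertices of $R$ that beat a member of $A$. We claim that
$R'$ is retentive. If $y\in A$, every vertex of $\TEQ(D(y))$ lies in $R$ and
beats $y$, so it lies in $R'$. If $y\in R'\setminus A$, let $C$ be a core of
$D(y)$. By~\eqref{eq:descent} and induction, every vertex of $C\setminus A$
beats a member of $C\cap A$. So $C\subseteq R'$. This proves the claim, and
minimality gives $R'=R$.

If $|A|=1$, no trace is possible. Then $R=A$, and Lemma~\ref{lem:basic}(b)
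applies.
\end{proof}

The next lemma gives two ways to find a beaten barrier inside a query.

\begin{lemma}\label{lem:two-ways}
Let $R$ be a core of $X$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $A$ be a barrier of $R$, and let $y'\succ y$ be vertices of
$R\setminus A$ with disjoint traces. Then $A_y$ contains a barrier of a core of
$D(y)$ that is beaten in $D(y)$.
\item Let $x'\succ x$ be vertices of $R$, and let $K$ be the set of their
common dominators in $R$. Suppose that a vertex $u\notin R$ beats all of
$K\cup\{x,x'\}$. Then $K$ contains a barrier of a core of $D(x)$ that is beaten
in $D(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The vertex $y'$ lies in $D(y)$ and beats all of $A_y$.
Apply~\eqref{eq:descent}.

(b) Let $C\subseteq R$ be a core of $D(x)$. If $x'\in C$, then
$\TEQ(D(x)\cap D(x'))$ lies in $C$ and hence in $K$. The vertex
$u\in D(x)\cap D(x')$ then beats all of it, contrary to
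Lemma~\ref{lem:basic}(a). So $x'\notin C$. The barrier of $C$ against $x'$ lies
in $K$ and is beaten by $u$.
\end{proof}

The case $K=\varnothing$ of part (b) is the persistence of captain
edges~\cite[Lemma~5]{Yang}.

\begin{corollary}\label{cor:persist}
Two vertices of a core that have no common dominator in the core form a captain
edge of the whole tournament.
\end{corollary}

\subsection{Split cores}

\begin{proposition}[Beaten barriers]\label{prop:beaten}
A beaten barrier has at least five vertices. If it has exactly five, its core
has at least fifteen.
\end{proposition}

\begin{proof}
Let $s$ be the least size of a beaten barrier in any tournament. Consider any
barrier $A$ of size $s$, in a core $R$, that is beaten by a vertex $u$.
Lemma~\ref{lem:descent} gives $s\ge2$ and $u\notin R$. The choice of $s$ has
two consequences.
\begin{enumerate}[label=(\roman*)]
\item Any two traces intersect. Otherwise Lemmas~\ref{lem:descent}
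and~\ref{lem:two-ways}(a) give a beaten barrier of size at most $s-1$.
\item Every pair of vertices of $A$ has a common dominator in $R\setminus A$.
Otherwise all its common dominators in $R$ lie in $A$ and lose to $u$, and
Lemma~\ref{lem:two-ways}(b) gives a beaten barrier of size at most $s-2$.
\end{enumerate}
By (ii), every pair in $A$ is disjoint from some trace. By (i), no trace is
therefore contained in a pair, so every trace has at least three elements.
Since some trace avoids a pair, $s\ge5$.

If there is a beaten barrier of size five, then $s=5$ and the above applies to
it. Each vertex of $R\setminus A$ beats at most two vertices of $A$. By (ii),
the ten pairs in $A$ require ten different vertices of $R\setminus A$.
\end{proof}

Together with Lemmas~\ref{lem:descent} and~\ref{lem:two-ways}(a), this shows
that
\begin{equation}\label{eq:intersect}
\text{for a barrier with at most five vertices, any two traces intersect.}
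\end{equation}

\begin{definition}[Split core]
A core $R$ is \emph{split} by two vertices $u,u'\notin R$ if every vertex of
$R$ loses to $u$ or to $u'$.
\end{definition}

The ends of a captain edge split every core that contains neither of them.

\begin{corollary}\label{cor:twelve}
A split core has at least twelve vertices.
\end{corollary}

\begin{proof}
The barriers against $u$ and $u'$ are disjoint. The first is beaten by $u'$ and
the second by $u$. By Proposition~\ref{prop:beaten}, either both have at least
six vertices or the core has at least fifteen.
\end{proof}

We turn to very small barriers. Part (a) below is due to Dickey and
Terzoglou~\cite[Lemma~5.5]{DT}.

\begin{lemma}[Small barriers]\label{lem:small}
Let $A$ be a barrier of a core $R$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $|A|\in\{2,3\}$, then $A$ contains a captain edge.
\item Suppose that $A=\{x,y\}$ with $x\succ y$. Then $y\succ z$ is a captain
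edge for every $z\in\TEQ(D(x))$, and $R$ is not split.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $|A|=2$, use Proposition~\ref{prop:beaten}. Suppose that $|A|=3$ and
$A$ has no captain edge. By Corollary~\ref{cor:persist}, each of its three
pairs has a common dominator in $R$. At most one pair has one in $A$. The other
two pairs give two different singleton traces, contrary
to~\eqref{eq:intersect}.

(b) A vertex $z\in\TEQ(D(x))$ lies in $R\setminus A$ and has trace $\{y\}$.
By~\eqref{eq:descent} and Lemma~\ref{lem:descent}, $y$ is the Condorcet winner
of $D(z)$. Now suppose that $u,u'$ split $R$, with $u\succ x$. Since $x\succ y$
is a captain edge, $u$ does not beat $y$, so $u'$ does. Then $u'$ beats no
vertex of $\TEQ(D(x))$, so $u$ beats all of them. This contradicts
Lemma~\ref{lem:basic}(a) in $D(x)$.
\end{proof}

\subsection{Counting dominators}

A tournament with two cores has no Condorcet winner, so all barriers of its
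cores have at least two vertices.

\begin{lemma}\label{lem:heavy}
Let $R_1,R_2$ be distinct cores and let $v\in R_1$. If the barrier of $R_2$
against $v$ contains a captain edge, then $v$ has at least twelve dominators in
$R_1$. This applies whenever the barrier has at most three vertices.
\end{lemma}

\begin{proof}
A core of $D(v)$ lies in $R_1$ and is split in $D(v)$ by the ends of the
captain edge. Apply Corollary~\ref{cor:twelve} and Lemma~\ref{lem:small}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inside}]
Let $v\in R_1$ have $d$ dominators in $R_1$, and let $B$ be the barrier of
$R_2$ against $v$. Since $\TEQ(D(v))$ is a nonempty subset of $R_1$, we have
$d\ge1$. Suppose that $d+|B|\le6$. Lemma~\ref{lem:heavy} gives $|B|\ge4$, so
$d\le2$. By Lemma~\ref{lem:basic}(b), $D(v)$ has a Condorcet winner $w\in R_1$.
It beats all of $B$. Proposition~\ref{prop:beaten} now forces $|B|=5$ and
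$d=1$.

Let $z\in\TEQ(D(w))\subseteq R_1$. The only dominator of $v$ in $R_1$ is $w$,
which loses to $z$. By Corollary~\ref{cor:persist}, $v$ and $z$ have no common
dominator at all. Hence $z$ also beats all of $B$.

As $w\succ B$, Lemma~\ref{lem:basic}(a) provides a vertex
$y\in R_2\setminus B$ that beats $w$. By the same lemma in $D(w)$, this vertex
loses to some $z\in\TEQ(D(w))$. So the trace $B_y$ is beaten in $D(y)$. But
$B_y$ has at most four vertices and contains a barrier by~\eqref{eq:descent}.
This contradicts Proposition~\ref{prop:beaten}.
\end{proof}

Applying the theorem to the subtournament $R_1\cup R_2$ gives the hereditary
statement.

\begin{corollary}\label{cor:hereditary}
If every nonempty subtournament of $T$ has a vertex with at most six
dominators, then every nonempty subtournament of $T$ has a unique core.
\end{corollary}

\begin{proposition}[Upper bound]\label{prop:upper}
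In a tournament with $m\ge2$ cores, every vertex has at least $3m$ dominators.
In particular, a tournament that has a vertex with at most five dominators has
a unique core.
\end{proposition}

\begin{proof}
Fix a vertex $v$ and consider the barriers against $v$ of the cores that do not
contain it. They are disjoint sets of dominators of $v$. Suppose that one of
them has size two. Its core is not split, by Lemma~\ref{lem:small}(b), so no
other core contains a captain edge. All the other barriers then have size at
least four, by Lemma~\ref{lem:small}(a). Consequently any $j\ge2$ of these
barriers have total size at least $3j$. This settles the case in which $v$ lies
in no core.

Now let $v$ lie in a core. The $m-1$ barriers have total size at least
$3(m-1)-1$. If one of them has size at most three, Lemma~\ref{lem:heavy}
supplies twelve further dominators. Otherwise Theorem~\ref{thm:inside} gives at
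least $7+4(m-2)>3m$ dominators.
\end{proof}

\section{Correctness of the construction}\label{sec:correct}

The triangle criterion exhibits one core of a query. To know the whole answer,
we must also show that there is no other. In most cases we do so by finding a
vertex with at most five dominators in the query.

\begin{lemma}[The block]\label{lem:block}
Let $X$ be a tournament containing $W$. Suppose that every vertex of
$X\setminus W$ loses to all of $P$ or to all of $Q$. Then $W$ is retentive
in $X$.
\end{lemma}

\begin{proof}
Let $w\in W$. A dominator of $w$ outside $W$ loses to the entire half opposite
to $w$. By (W2) and Lemma~\ref{lem:triangle}, $\Delta(w)$ is a core of
$D_X(w)$. Take a vertex of $\Delta(w)$ in the opposite half. Its dominators in
$D_X(w)$ all lie in $D_W(w)$, so by (W1) there are at most five.
Proposition~\ref{prop:upper} gives $\TEQ(D_X(w))=\Delta(w)$.
\end{proof}

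Adding to $W$ one vertex that beats exactly $P$ and one that beats exactly $Q$
shows that Corollary~\ref{cor:twelve} is sharp.

\begin{lemma}[The gadget]\label{lem:gadget}
Each copy of $G$ is retentive in $T_m$.
\end{lemma}

\begin{proof}
Fix a copy $G$, and call the vertices of the other copies \emph{foreign}. Each
foreign vertex beats one color class of $G$ and loses to the other. So a
foreign dominator of $y\in G$ beats exactly those vertices of $G$ that have the
color of $y$. We show that $\TEQ(D(y))\subseteq G$ for all $y\in G$.

\emph{Queries with a Condorcet winner.}
The query at $c$ consists of $a$, $b$, and foreign vertices. Since $c$ is blue
and $a$ is red, $a$ is its Condorcet winner. The query at the red vertex $a$
consists of $P\cup E$ and foreign vertices, and the blue vertex $e_1$ is its
Condorcet winner. The query at a vertex of $P$ contains neither $a$ nor $b$,
and the blue vertex $c$ is its Condorcet winner.

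\emph{Queries answered by a triangle.}
Let $y\in Q\cup E\cup F$. Exactly one of $a,b$ beats $y$; call it $z$. The
following table is read off Definition~\ref{def:gadget}. In each row the helper
$h$ has the color opposite to $y$, and it beats all the other common dominators
of $y$ and $z$ in $G$.
\begin{center}
\begin{tabular}{lllll}
\toprule
$y$ & color of $y$ & $z$ & common dominators of $y,z$ in $G$ & helper $h$\\
\midrule
in $Q$ & blue & $a$ & $e_3$ and three vertices of $P$ & $e_3$\\
$f_1$ & red & $a$ & $P\cup\{e_2,e_3\}$ & $e_2$\\
$f_2$ & red & $a$ & $P\cup\{e_1,e_3\}$ & $e_1$\\
$f_3$ & blue & $a$ & $\{1\}$ & $1$\\
$e_1$ & blue & $b$ & $Q\cup\{f_1,f_3\}$ & $f_1$\\
$e_2$ & blue & $b$ & $Q\cup\{f_2,f_3\}$ & $f_2$\\
$e_3$ & red & $b$ & $\{f_3\}$ & $f_3$\\
\bottomrule
\end{tabular}
\end{center}
The query at $y$ contains the triangle $h\succ z\succ c\succ h$. No other
vertex of $G\cap D(y)$ beats $c$, and none beats both $h$ and $z$. The vertex
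$v$ beats only $h$ in the triangle. Exactly one triangle vertex has the color
of $y$, so each foreign dominator beats exactly one. By
Lemma~\ref{lem:triangle}, the triangle is a core of $D(y)$.

It is the only core, by Proposition~\ref{prop:upper}, because some vertex has
at most four dominators within $D(y)$:
\begin{itemize}
\item if $y$ is red, the only dominator of $c$ is $z$;
\item if $y\in Q\cup\{f_3\}$, the dominators of $a$ are those listed in the
table;
\item if $y=e_1$, the dominators of $f_1$ are $c$ and $v$;
\item if $y=e_2$, the dominators of $f_2$ are $c$, $e_1$, and $v$.
\end{itemize}

\emph{The query at $b$.}
The tournament $X=D(b)$ consists of $W\cup F\cup\{a\}$ and foreign vertices.
The vertices $a,f_1,f_2$ lose to all of $P$. The vertex $f_3$ and the foreign
vertices lose to all of $Q$. So $W$ is retentive in $X$ by
Lemma~\ref{lem:block}. A core $C$ of $X$ that is not contained in $W$ would be
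disjoint from it. The barrier of $C$ against the vertex $7\in Q$ would then lie
in $\{a,f_1,f_2\}$ and be beaten by $1\in P$, contrary to
Proposition~\ref{prop:beaten}. Hence $\TEQ(D(b))\subseteq W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Proposition~\ref{prop:upper}. For $k\le5$ it is attained by
the one-vertex tournament. For $k\ge6$, put $m=\lfloor k/3\rfloor$. In $T_m$,
the vertex $v$ has $3m\le k$ dominators, and each of the $m$ disjoint copies of
$G$ contains a core by Lemma~\ref{lem:gadget}.
\end{proof}

\section{The order of a counterexample}\label{sec:order}

To prove Theorem~\ref{thm:order}, we count the edges between two cores. If the
cores are small, many barriers must have size four. We first describe these
barriers.

\begin{lemma}[Barriers of size four]\label{lem:four}
Let $R$ be a core with at most eight vertices and no captain edge, and let $A$
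be a barrier of $R$ of size four. Then $A$ consists of a directed triangle and
a fourth vertex, its \emph{apex}, such that no vertex outside $R$ beats the
apex and two vertices of the triangle.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:persist}, any two vertices of $R$ have a common dominator
in $R$. Call a pair in $A$ \emph{internal} if it has a common dominator in $A$,
and \emph{external} if it has one in $R\setminus A$. By~\eqref{eq:intersect},
two complementary pairs cannot both be external. So at least three pairs are
internal.

The strongly connected tournament on four vertices has only two internal pairs.
Hence $A$ is transitive, or it is a directed triangle together with an apex
that beats the whole triangle or loses to the whole triangle. In each case
there are exactly three internal pairs, no two of them complementary. Their
complements must be external. Therefore no internal pair is external.

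Suppose first that $A$ has an apex. Any triple made of the apex and two
triangle vertices consists of an internal pair and its only common dominator in
$R$. If a vertex outside $R$ beat such a triple, Lemma~\ref{lem:two-ways}(b)
would give a beaten barrier of size one, which is impossible.

It remains to exclude a transitive barrier $t\succ x\succ y\succ z$. Its
external pairs are those containing $t$. Let $p_x,p_y,p_z\in R\setminus A$ be
common dominators of $\{t,x\}$, $\{t,y\}$, and $\{t,z\}$, respectively. No
vertex of $R\setminus A$ beats two of $x,y,z$, so these three are distinct. A
common dominator $u\in R$ of $p_x$ and $x$ is none of the seven vertices named
so far. So $R=A\cup\{p_x,p_y,p_z,u\}$, and
\[
R\cap D(x)=\{t,p_x,u\},\qquad R\cap D(y)=\{t,x,p_y\}.
\]
We now ask for common dominators of further pairs.
\begin{itemize}
\item The pair $\{u,x\}$ forces $t\succ u$. So $R\cap D(t)=\{p_x,p_y,p_z\}$.
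Each of these three vertices has a common dominator with $t$, so they form a
directed triangle.
\item The pair $\{y,p_x\}$ forces $p_y\succ p_x$. Hence
$p_x\succ p_z\succ p_y$.
\item The pair $\{x,p_y\}$ forces $u\succ p_y$, and $u$ is its only common
dominator in $R$.
\item The pair $\{t,u\}$ forces $p_z\succ u$.
\end{itemize}
The trace of $p_y$ is $\{x,z\}$. The query at $p_y$ has no Condorcet winner,
because $R$ has no captain edge. By~\eqref{eq:descent} and
Lemma~\ref{lem:descent}, $\{x,z\}$ is therefore a barrier of a core of
$D(p_y)$. That core lies in $R$, so $\TEQ(D(p_y)\cap D(x))=\{u\}$. By
Lemma~\ref{lem:small}(b), $z\succ u$ is a captain edge of $D(p_y)$. But $p_z$
lies in $D(p_y)$ and beats both $z$ and $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Suppose that $R_1,R_2$ are distinct cores of sizes $r_1\ge r_2$ with
$r_1+r_2\le17$. Then $r_2\le8$.

\emph{Neither core has a captain edge.}
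A captain edge in $R_1$ would split $R_2$, contrary to
Corollary~\ref{cor:twelve}. So every barrier of $R_1$ has at least four
vertices. Suppose that $R_2$ has a captain edge. Then $r_1\ge12$ and $r_2\le5$.
If $r_2\le4$, every barrier of $R_2$ equals $R_2$ or has at most three
vertices. By Lemma~\ref{lem:heavy}, every vertex of $R_1$ then has at least
twelve dominators in $R_1$, which requires $r_1\ge25$. If $r_2=5$, then
$r_1=12$, and Lemma~\ref{lem:heavy} shows that each vertex of $R_1$ beats at
most one vertex of $R_2$. That allows twelve edges from $R_1$ to $R_2$, whereas
the barriers against the five vertices of $R_2$ need twenty.

It follows that all barriers of either core have at least four vertices. By
Lemma~\ref{lem:basic}(b), every vertex also has at least three dominators in
its own core. In particular, $r_2\ge7$.

\emph{A barrier of size four costs two more dominators.}
Call $v\in R_1$ \emph{thin} if the barrier $A$ of $R_2$ against $v$ has size
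four. We claim that a thin vertex has at least five dominators in $R_1$. Let
$C\subseteq R_1$ be a core of $D(v)$, and let $K$ be its barrier against the
apex of $A$. By Lemma~\ref{lem:four}, each vertex of $K$ beats at most one
vertex of the triangle in $A$. So every subset of $K$ of size at most two is
beaten in $D(v)$. Lemmas~\ref{lem:descent} and~\ref{lem:small}(a) give
$|K|\ge4$. If $|C|=4$, then $C=K$. But a tournament on four vertices has a pair
without a common dominator, and by Corollary~\ref{cor:persist} this pair is not
beaten in $D(v)$. Hence $|C|\ge5$, as claimed.

\emph{Counting.}
Let $\theta$ be the number of thin vertices. Counting the edges inside $R_1$,
and then the edges between the two cores, gives
\[
\binom{r_1}{2}\ge3r_1+2\theta
\qquad\text{and}\qquad
r_1r_2\ge(5r_1-\theta)+4r_2 .
\]
The first inequality says that $\theta\le\lfloor r_1(r_1-7)/4\rfloor$. The
second then fails for each of the six possible pairs of sizes:
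\[
\begin{array}{c|cccccc}
(r_1,r_2)&(7,7)&(8,7)&(8,8)&(9,7)&(9,8)&(10,7)\\\hline
\text{upper bound on }\theta&0&2&2&4&4&7\\
\text{lower bound on }5r_1+4r_2-\theta&63&66&70&69&73&71\\
r_1r_2&49&56&64&63&72&70
\end{array}
\]
This contradiction proves the theorem.
\end{proof}

\section{Discussion and open problems}

A vertex with $k$ dominators limits the failure of Schwartz's conjecture to
$\lfloor k/3\rfloor$ minimal retentive sets, and no better limit holds. The
corresponding bound in terms of the order $N$ is not yet exact. By
Theorem~\ref{thm:order}, a tournament with $m\ge2$ cores has $N\ge9m$. Joining
$m$ copies of $W$ as in Construction~\ref{con}, with the halves as color
classes, gives $N=12m$ by Lemma~\ref{lem:block}.

We leave three questions open.
\begin{itemize}
\item \emph{The smallest counterexample.} Is its order $24$? By
Corollary~\ref{cor:twelve}, a smaller one must have a core that is not split,
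so it cannot follow the pattern of Brandt and Seedig. Extending our count to
order $23$ would require an understanding of barriers of size five.
\item \emph{The hereditary threshold.} What is the largest number that can
replace six in Corollary~\ref{cor:hereditary}?
\item \emph{Finding a winner.} With four dominators, a member of TEQ can be
found in quadratic time~\cite{DT}. With five, the core is still unique, but our
proof does not locate a member of it. Can one be found in polynomial time?
\end{itemize}

\appendix
\section{The twelve-vertex block}\label{app}

The second column below defines the tournament $W$ of~\cite{BS}. The third
gives the triangle $\Delta(w)$, which is also listed in~\cite{BS}. Each of its
vertices beats the next in cyclic order. The last column has an entry $x:y$ for
each remaining dominator $x$ of $w$, where $y$ is the only vertex of
$\Delta(w)$ that $x$ beats. A dash means that $x$ beats none. Properties (W1)
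and (W2) can be checked row by row.

\begin{center}
\begin{tabular}{rlll}
\toprule
$w$ & $D_W(w)$ & $\Delta(w)$ & remaining dominators\\
\midrule
1 & $4,5,6,8,9,12$ & $(8,4,12)$ & $5:12$,\quad $6:8$,\quad $9:12$\\
2 & $1,6,7,10,12$ & $(6,10,12)$ & $1:10$,\quad $7:10$\\
3 & $1,2,6,7,9,10$ & $(6,7,9)$ & $1:7$,\quad $2:9$,\quad $10:{-}$\\
4 & $2,3,7,8,11$ & $(7,2,11)$ & $3:11$,\quad $8:11$\\
5 & $2,3,4,8,10,11$ & $(2,8,10)$ & $3:8$,\quad $4:10$,\quad $11:{-}$\\
6 & $4,5,9,11,12$ & $(4,9,11)$ & $5:9$,\quad $12:{-}$\\
\midrule
7 & $1,5,6,11,12$ & $(5,1,11)$ & $6:1$,\quad $12:1$\\
8 & $2,3,6,7,12$ & $(6,3,12)$ & $2:3$,\quad $7:3$\\
9 & $2,4,5,7,8$ & $(2,5,7)$ & $4:5$,\quad $8:5$\\
10 & $1,4,6,7,8,9$ & $(4,6,7)$ & $1:7$,\quad $8:4$,\quad $9:6$\\
11 & $1,2,3,8,9,10$ & $(1,2,8)$ & $3:8$,\quad $9:1$,\quad $10:2$\\
12 & $3,4,5,9,10,11$ & $(3,4,9)$ & $5:9$,\quad $10:3$,\quad $11:4$\\
\bottomrule
\end{tabular}
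\end{center}

\begin{thebibliography}{99}

\bibitem{BBH}
F.~Brandt, M.~Brill, and P.~Harrenstein.
Tournament solutions.
In \emph{Handbook of Computational Social Choice}, chapter~3.
Cambridge University Press, 2016.

\bibitem{BBSS}
F.~Brandt, M.~Brill, H.~G. Seedig, and W.~Suksompong.
On the structure of stable tournament solutions.
\emph{Economic Theory}, 65(2):483--507, 2018.

\bibitem{Eight}
F.~Brandt, M.~Chudnovsky, I.~Kim, G.~Liu, S.~Norin, A.~Scott, P.~Seymour, and
S.~Thomass\'e.
A counterexample to a conjecture of Schwartz.
\emph{Social Choice and Welfare}, 40(3):739--743, 2013.

\bibitem{BFHM}
F.~Brandt, F.~Fischer, P.~Harrenstein, and M.~Mair.
A computational analysis of the tournament equilibrium set.
\emph{Social Choice and Welfare}, 34(4):597--609, 2010.

\bibitem{BS}
F.~Brandt and H.~G. Seedig.
A tournament of order 24 with two disjoint TEQ-retentive sets.
arXiv:1302.5592, 2013.

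\bibitem{DT}
E.~Dickey and A.~Terzoglou.
The tournament equilibrium set is PSPACE-complete, even under hereditary
uniqueness.
arXiv:2611.17312, 2026.

\bibitem{LLL}
G.~Laffond, J.-F. Laslier, and M.~Le~Breton.
More on the tournament equilibrium set.
\emph{Math\'ematiques informatique et sciences humaines}, 123:37--44, 1993.

\bibitem{Laslier}
J.-F. Laslier.
\emph{Tournament Solutions and Majority Voting}.
Springer, 1997.

\bibitem{MSY}
M.~Mnich, Y.~R. Shrestha, and Y.~Yang.
When does Schwartz conjecture hold?
In \emph{Proceedings of IJCAI}, pages 603--609, 2015.

\bibitem{Schwartz}
T.~Schwartz.
Cyclic tournaments and cooperative majority voting: A solution.
\emph{Social Choice and Welfare}, 7(1):19--29, 1990.

\bibitem{Yang}
Y.~Yang.
A further step towards an understanding of the tournament equilibrium set.
arXiv:1611.03991, 2016.

\end{thebibliography}
\end{document}
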